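\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathbb A}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Pb}{\mathbb P}

\begin{document}
\title{Accessible categories and the equivalence between co-wellpoweredness and almost strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether every accessible category is co-wellpowered depends on large cardinals: a proper class of strongly compact cardinals is sufficient, and a proper class of measurable cardinals is necessary. We close this gap. The statement is equivalent to the existence of a proper class of almost strongly compact cardinals, even when it is restricted to finitely accessible categories. It can consistently hold without any strongly compact cardinals.
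\end{abstract}

\section{Introduction}
{\it How many quotients can a structure have?} A category is {\it co-wellpowered} if each of its objects is the source of only a set of epimorphisms, up to isomorphism. For a category of structures this is obvious when epimorphisms are surjective. In general they are not, as the inclusion of the ring \(\mathbb Z\) in \(\mathbb Q\) shows, and bounding their size takes an argument. Gabriel and Ulmer \cite{GU} proved that locally presentable categories are co-wellpowered. For the larger class of accessible categories, the answer depends on set theory. Makkai and Par\'e \cite{MP} showed that if there is a proper class of strongly compact cardinals, then every accessible category is co-wellpowered. In the other direction, this conclusion implies that there is a proper class of measurable cardinals \cite[A.19]{AR}.

These two bounds are very far apart, and the monograph of Ad\'amek and Rosick\'y \cite{AR} leaves open the problem of closing the gap: {\it what is the exact strength of the statement that every accessible category is co-wellpowered, and does it require strongly compact cardinals?} As far as we know, the lower bound has not been improved since. The answer is given by a weakening of strong compactness due to Bagaria and Magidor \cite{BM1,BM2}.

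\begin{thm}\label{Global}
The following are equivalent:
\begin{enumerate}
\item[(1)] Every accessible category is co-wellpowered.
\item[(2)] Every finitely accessible category whose morphisms are all monomorphisms is co-wellpowered.
\item[(3)] There is a proper class of almost strongly compact cardinals.
\end{enumerate}
\end{thm}

The equivalence holds level by level. For each infinite cardinal \(\delta\) we define a single category \(\K_\delta\) that is co-wellpowered if and only if there is a \(\delta^+\)-strongly compact cardinal. Already the co-wellpoweredness of \(\K_\omega\), which consists of the models of a sentence of \(\mathcal L_{\omega_1,\omega}\), implies the Axiom of Determinacy in \(L(\mathbb R)\).

The second half of the problem has a negative answer:

\begin{thm}\label{NoCompact}
If ZFC is consistent with a proper class of supercompact cardinals, then it is consistent with ZFC that every accessible category is co-wellpowered and no cardinal is strongly compact.
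\end{thm}

The main new implication is from (2) to (3), and our argument for it has points in common with Goldberg's proof \cite{Goldberg} that the least strongly compact cardinal is supercompact under the Ultrapower Axiom (UA). That proof uses Ketonen's work \cite{Ketonen} to reduce strong compactness to the existence of uniform ultrafilters on regular cardinals. It then exploits the cardinals that carry {\it no} such ultrafilter: embeddings are continuous there, and so two embeddings into a common model are forced to agree. This is the source of the universal property of Ketonen embeddings \cite[Section 3.2]{Goldberg}. In Goldberg's paper the common model is supplied by UA. Here it is supplied by the definition of an epimorphism, and we work in ZFC. To pass from agreement on a closed unbounded set to agreement everywhere, we use a partition into stationary sets. This device goes back to Solovay (see \cite[Section 5.3]{Goldberg}) and to Woodin's proof of the Kunen inconsistency, and Goldberg uses it to compare embeddings in \cite{Uniqueness}.

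The closest earlier equivalence is due to Boney and Unger \cite{BU}. Combined with work of Brooke-Taylor and Rosick\'y \cite{BTR}, it shows that (3) is equivalent to the tameness of all abstract elementary classes, and to the accessibility of the powerful images of all accessible functors. The implication from (3) to (1) is a compactness argument of the kind used in \cite{MP} and \cite{BTR}. You and Yuan \cite{YY} separated almost strong compactness from strong compactness by forcing. Theorem \ref{NoCompact} combines Theorem \ref{Global} with a separation of their kind, for which we include a short direct proof.

\section{Preliminaries}
\subsection{Uniform ultrafilters and compactness}
Throughout this subsection \(\nu\) is an uncountable cardinal.

\begin{defn}
An ultrafilter on a regular cardinal \(\lambda\) is {\it uniform} if it contains no bounded set. We call \(\lambda\) {\it \(\nu\)-uniform} if it carries a \(\nu\)-complete uniform ultrafilter.
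\end{defn}

Let \(P_\kappa(X)\) denote the set of subsets of \(X\) of size less than \(\kappa\). An ultrafilter on \(P_\kappa(X)\) is {\it fine} if it contains \(\{\sigma : x\in\sigma\}\) for each \(x\in X\).

\begin{defn}
A cardinal \(\kappa\geq\nu\) is {\it \(\nu\)-strongly compact} if for every set \(X\) there is a \(\nu\)-complete fine ultrafilter on \(P_\kappa(X)\). An uncountable limit cardinal \(\kappa\) is {\it almost strongly compact} if it is \(\nu\)-strongly compact for all uncountable \(\nu<\kappa\).
\end{defn}

This is the terminology of \cite{BM1}: the parameter \(\nu\) measures the completeness of the ultrafilters, not the size of \(X\). An uncountable cardinal \(\kappa\) is strongly compact just when it is \(\kappa\)-strongly compact.

\begin{lma}\label{ProperClass}
There is a proper class of almost strongly compact cardinals if and only if for every infinite cardinal \(\delta\) there is a \(\delta^+\)-strongly compact cardinal.
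\end{lma}
\begin{proof}
The forward direction is clear. For the converse, note that any cardinal above a \(\nu\)-strongly compact cardinal is \(\nu\)-strongly compact. So every uncountable limit cardinal closed under the map sending \(\delta\) to the least \(\delta^+\)-strongly compact cardinal is almost strongly compact.
\end{proof}

The next two facts are essentially due to Ketonen \cite{Ketonen}; see also \cite[Section 3.1]{Goldberg} and \cite{Usuba}. We include the proofs because we need them for arbitrary \(\nu\).

\begin{lma}[Ketonen]\label{OmegaClub}
Suppose \(j:V\to M\) is the ultrapower by a countably complete ultrafilter, \(\lambda\) is regular and uncountable, and \(C\) is closed unbounded in \(\sup j[\lambda]\). Then there is a closed unbounded \(E\subseteq\lambda\) such that \(j(\alpha)\in C\) for all \(\alpha\in E\) of cofinality \(\omega\).
\end{lma}
\begin{proof}
Let \(E\) be the set of limit ordinals \(\alpha<\lambda\) such that \(\sup j[\alpha]\) is a limit point of \(C\). This set is closed, and it is unbounded because \(\lambda\) is regular and uncountable. If \(\cf(\alpha)=\omega\), then \(j(\alpha)=\sup j[\alpha]\).
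\end{proof}

\begin{thm}[Ketonen]\label{Ketonen}
A cardinal \(\kappa\geq\nu\) is \(\nu\)-strongly compact if and only if every regular \(\lambda\geq\kappa\) is \(\nu\)-uniform.
\end{thm}
\begin{proof}
If \(\lambda\geq\kappa\) is regular, the map \(\sigma\mapsto\sup\sigma\) sends a fine ultrafilter on \(P_\kappa(\lambda)\) to a uniform ultrafilter on \(\lambda\). This gives the forward direction.

For the converse, fine ultrafilters project to subsets, so it suffices to show by induction on regular \(\lambda\) that \(P_\kappa(\lambda)\) carries a \(\nu\)-complete fine ultrafilter. For \(\lambda<\kappa\) a principal ultrafilter works. Suppose \(\lambda\geq\kappa\), and let \(j:V\to M\) be the ultrapower by a \(\nu\)-complete uniform ultrafilter on \(\lambda\). Then \(\lambda_*=\sup j[\lambda]\) is less than \(j(\lambda)\). Let \(C\in M\) be closed unbounded in \(\lambda_*\), of ordertype \(\cf^M(\lambda_*)\). By Lemma \ref{OmegaClub}, the set \(X=j^{-1}[C]\) has size \(\lambda\).

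By the induction hypothesis and elementarity, \(M\) has a \(j(\nu)\)-complete fine ultrafilter \(W\) on \(P_{j(\kappa)}(C)^M\). Let \(U\) consist of the sets \(A\subseteq P_\kappa(X)\) such that \(\sigma\cap j(X)\in j(A)\) for \(W\)-almost all \(\sigma\). Then \(U\) is an ultrafilter. It is \(\nu\)-complete because \(j\) fixes every ordinal below \(\nu\), and it is fine because \(j[X]\subseteq C\cap j(X)\).
\end{proof}

\subsection{Accessible categories and universal classes}
A morphism \(e:A\to B\) is an {\it epimorphism} if \(f\circ e=g\circ e\) implies \(f=g\) for all \(f,g:B\to C\). A category of structures is co-wellpowered exactly when, for each object \(A\), the cardinalities of the targets of epimorphisms \(A\to B\) are bounded.

For regular \(\lambda\), a category is {\it \(\lambda\)-accessible} if it has \(\lambda\)-directed colimits and a set of \(\lambda\)-presentable objects from which every object is obtained as a \(\lambda\)-directed colimit. It is {\it accessible} if this holds for some \(\lambda\), and {\it finitely accessible} if it holds for \(\lambda=\omega\).

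All vocabularies below are finitary. Structures may be empty, but we only take ultraproducts of nonempty ones. We need one fact about accessible categories (see \cite[2.26, 5.35]{AR}):

\begin{thm}\label{Representation}
Every accessible category is equivalent to the category of models and homomorphisms of a sentence of \(\mathcal L_{\delta^+,\delta^+}\), for some infinite cardinal \(\delta\) and some vocabulary of size at most \(\delta\).\qed
\end{thm}

Concretely, a \(\lambda\)-accessible category is equivalent to the category of \(\lambda\)-flat presheaves on a small category. One views a presheaf as the disjoint union of its values, with a unary predicate for each object and a binary relation for each arrow. Flatness is expressed by a set of infinitary sentences.

We also use two standard facts about a sentence \(\varphi\) of \(\mathcal L_{\delta^+,\delta^+}\) in a vocabulary of size at most \(\delta\) \cite{Dickmann}. Its models are closed under ultraproducts by \(\delta^+\)-complete ultrafilters. Moreover, every subset \(X\) of a model of \(\varphi\) lies in a substructure that satisfies \(\varphi\) and has size at most \((|X|+2)^\delta\).

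\begin{defn}
A {\it universal class} is a class of structures for a fixed vocabulary that is closed under isomorphisms, substructures, and directed unions. We regard it as a category whose morphisms are the embeddings.
\end{defn}

\begin{lma}\label{Universal}
A universal class is a finitely accessible category whose morphisms are monomorphisms. If its vocabulary has size at most \(\delta\), then it is closed under ultraproducts by \(\delta^+\)-complete ultrafilters.
\end{lma}
\begin{proof}
Directed colimits are directed unions, so the finitely generated members of the class are finitely presentable. There is only a set of these up to isomorphism, and every member is the directed union of its finitely generated substructures.

Now take a finite tuple in a \(\delta^+\)-complete ultraproduct of members of the class. Since there are at most \(\delta\) quantifier-free formulas, almost all coordinates of the tuple have the same quantifier-free type as the tuple itself. The substructure it generates is therefore isomorphic to a substructure of one of the factors. So the ultraproduct is a directed union of members of the class.
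\end{proof}

\section{The Uniqueness Theorem}
Fix an infinite cardinal \(\delta\). We define a universal class \(\K_\delta\), and we turn cardinals that are not \(\delta^+\)-uniform into large objects of \(\K_\delta\) that admit at most one morphism to any object.

\subsection{The category \(\K_\delta\)}
Begin with a binary relation symbol \(\in\), a unary function symbol \(\ell\), and constants \(c_n\) for \(n<\omega\) and \(d_\xi\) for \(\xi\leq\delta\). Close this vocabulary in \(\omega\) steps, so that for each first-order formula \(\varphi(y,\bar x)\) of the resulting vocabulary \(L_\delta\) there is a function symbol \(F_\varphi(\bar x)\). Then \(|L_\delta|=\delta\).

\begin{defn}
\(\K_\delta\) is the class of \(L_\delta\)-structures that satisfy the {\it Skolem axioms}
\[\forall\bar x\,\big(\exists y\,\varphi(y,\bar x)\to\varphi(F_\varphi(\bar x),\bar x)\big)\]
together with the {\it standardness axiom}
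\[\forall x\,\Big(x\in d_\delta\to\bigvee_{\xi<\delta}x=d_\xi\Big).\]
\end{defn}

\begin{lma}\label{KUniversal}
\(\K_\delta\) is a universal class, axiomatized by a sentence of \(\mathcal L_{\delta^+,\omega}\). Every embedding between its members is elementary.
\end{lma}
\begin{proof}
By the Tarski--Vaught test, a substructure of a model of the Skolem axioms is an elementary substructure. So the Skolem axioms pass to substructures, and embeddings between their models are elementary. Directed unions of their models are then unions of elementary systems, and again satisfy the Skolem axioms. The standardness axiom clearly passes to substructures and to directed unions.
\end{proof}

\subsection{Towers and continuity}
\begin{defn}
A {\it \(\delta\)-tower} is a sequence \(\langle\lambda_n:n<\omega\rangle\) of regular cardinals above \(\delta\) such that for all \(n\), \(2^{\lambda_n}<\lambda_{n+1}\) and \(\lambda_n\) is not \(\delta^+\)-uniform.
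\end{defn}

We need a whole sequence, rather than a single cardinal, for the following reason. To see that an embedding is continuous at \(\lambda_n\), we must have all subsets of \(\lambda_n\) in its domain. These subsets are in turn controlled by continuity at the later cardinals.

Fix a \(\delta\)-tower and let \(\lambda=\sup_n\lambda_n\). Then \(\lambda\) is a strong limit cardinal, so the set \(H(\lambda)\) of sets of hereditary size less than \(\lambda\) can be enumerated as \(\langle a_\xi:\xi<\lambda\rangle\). For each \(n\), use Solovay's splitting theorem \cite[Theorem 8.10]{Jech} to partition
\[\{\alpha : \lambda_{n-1}<\alpha<\lambda_n\text{ and }\cf(\alpha)=\omega\}\]
into sets \(\langle S^n_\xi:\xi<\lambda_n\rangle\) that are stationary in \(\lambda_n\). Here \(\lambda_{-1}=0\).

Let \(B\) be the following \(L_\delta\)-structure. Its universe is \(H(\lambda)\), and \(\in\) is the true membership relation. We put \(c_n^B=\lambda_n\) and \(d_\xi^B=\xi\). We put \(\ell^B(\alpha)=a_\xi\) whenever \(\alpha\in S^n_\xi\), and let \(\ell^B\) take the value \(\emptyset\) elsewhere. The symbols \(F_\varphi\) are interpreted by Skolem functions. Then \(B\in\K_\delta\) and \(|B|=\lambda\). We call \(B\) a {\it tower structure}.

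Suppose \(j:B\to C\) is a morphism of \(\K_\delta\). By Lemma \ref{KUniversal}, \(j\) is elementary, so the ordinals of \(C\) are linearly ordered by \(\in^C\). We write \(<\) for this order, which need not be wellfounded. The standardness axiom says that the members of \(j(\delta)\) in \(C\) are exactly the \(j(\xi)\) for \(\xi<\delta\).

\begin{lma}\label{Continuity}
Suppose \(j:B\to C\) is a morphism of \(\K_\delta\). Suppose \(\alpha<\lambda\) either has cofinality \(\omega\) or is one of the cardinals \(\lambda_n\). Then for every \(u<j(\alpha)\) there is some \(\beta<\alpha\) such that \(u<j(\beta)\).
\end{lma}
\begin{proof}
First suppose \(s:\omega\to\alpha\) is cofinal. By elementarity, \(C\) satisfies that \(u<j(s)(m)\) for some \(m\in j(\omega)\). Since \(\omega\subseteq\delta\), standardness gives \(m=j(k)\) for some \(k<\delta\), and \(k<\omega\) by elementarity. So \(u<j(s(k))\).

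Now suppose \(\alpha=\lambda_n\) and the conclusion fails for \(u\). Then \(j(\beta)\leq u\) for all \(\beta<\lambda_n\). Every subset of \(\lambda_n\) belongs to \(B\), so we may define
\[U=\{X\subseteq\lambda_n : u\in^C j(X)\}.\]
By elementarity \(U\) is an ultrafilter on \(\lambda_n\), and it contains no bounded set.

Suppose \(\vec X=\langle X_\xi:\xi<\delta\rangle\) is a sequence of elements of \(U\). Then \(\vec X\in B\). For each \(\xi<\delta\), \(C\) satisfies that \(u\) belongs to \(j(\vec X)(j(\xi))\). By standardness, \(C\) satisfies that \(u\) belongs to every term of \(j(\vec X)\). Hence \(\bigcap_{\xi<\delta}X_\xi\in U\). Thus \(U\) is \(\delta^+\)-complete, although \(\lambda_n\) is not \(\delta^+\)-uniform. This is a contradiction.
\end{proof}

\subsection{Proof of the Uniqueness Theorem}
\begin{thm}[Uniqueness Theorem]\label{Unique}
If \(B\) is a tower structure and \(C\in\K_\delta\), then there is at most one morphism from \(B\) to \(C\).
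\end{thm}
\begin{proof}
Suppose \(j_0,j_1:B\to C\) are morphisms. Fix \(\xi<\lambda\). We show that \(j_0(a_\xi)=j_1(a_\xi)\).

Choose \(n\) with \(\xi<\lambda_n\). Both embeddings preserve the constant \(c_n\), so \(j_0(\lambda_n)=j_1(\lambda_n)\). By Lemma \ref{Continuity}, \(j_0[\lambda_n]\) and \(j_1[\lambda_n]\) are both cofinal below this point. There is therefore a function \(h:\lambda_n\to\lambda_n\) such that for all \(\beta<\lambda_n\),
\[j_0(\beta)<j_1(h(\beta))\quad\text{and}\quad j_1(\beta)<j_0(h(\beta)).\]
Since \(S^n_\xi\) is stationary in \(\lambda_n\), it contains an ordinal \(\alpha\) that is closed under \(h\).

We claim that \(j_0(\alpha)=j_1(\alpha)\). If not, we may assume by symmetry that \(j_0(\alpha)<j_1(\alpha)\). Since \(\cf(\alpha)=\omega\), Lemma \ref{Continuity} yields some \(\beta<\alpha\) with \(j_0(\alpha)<j_1(\beta)\). But then
\[j_0(\alpha)<j_1(\beta)<j_0(h(\beta))<j_0(\alpha),\]
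which is impossible.

Finally, \(a_\xi=\ell^B(\alpha)\), so
\[j_0(a_\xi)=\ell^C(j_0(\alpha))=\ell^C(j_1(\alpha))=j_1(a_\xi).\qedhere\]
\end{proof}

\begin{cor}\label{BigEpi}
If \(\lambda\) is the supremum of a \(\delta\)-tower, then \(\K_\delta\) contains an epimorphism \(A\to B\) with \(|A|=\delta\) and \(|B|=\lambda\).
\end{cor}
\begin{proof}
Let \(B\) be a tower structure of size \(\lambda\), and let \(A\) be the substructure generated by the constants. By Theorem \ref{Unique}, every morphism into \(B\) is an epimorphism.
\end{proof}

\section{Co-wellpoweredness}
\subsection{Bounding epimorphisms}
The next proposition covers universal classes and general accessible categories at once.

\begin{prp}\label{Bound}
Suppose \(\K\) is a class of structures for a vocabulary of size at most \(\delta\), closed under isomorphisms and under \(\delta^+\)-complete ultraproducts. Make \(\K\) a category using either all homomorphisms or all embeddings. Suppose \(\kappa\) is \(\delta^+\)-strongly compact and \(e:A\to B\) is an epimorphism of \(\K\).

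Suppose \(\chi>|A|+\delta\) is a cardinal such that for each \(\sigma\in P_\kappa(B)\), the set \(e[A]\cup\sigma\) lies in a substructure of \(B\) that belongs to \(\K\) and has size less than \(\chi\). Then \(|B|\leq2^{<\chi}\).
\end{prp}
\begin{proof}
Call a substructure \(B'\) of \(B\) {\it small} if \(B'\in\K\), \(e[A]\subseteq B'\), and \(|B'|<\chi\). Say that \(B'\) {\it determines} a point \(b\in B'\) if any two morphisms \(B'\to C\) in \(\K\) that agree on \(e[A]\) also agree at \(b\).

We first show that each \(b\in B\) is determined by some small substructure. Suppose not. For each \(\sigma\in P_\kappa(B)\), choose a small \(B_\sigma\supseteq\sigma\cup\{b\}\) and morphisms \(f_\sigma,g_\sigma:B_\sigma\to C_\sigma\) that agree on \(e[A]\) but not at \(b\). Let \(U\) be a \(\delta^+\)-complete fine ultrafilter on \(P_\kappa(B)\), and let \(C\in\K\) be the ultraproduct of the structures \(C_\sigma\) by \(U\). Each \(x\in B\) lies in \(B_\sigma\) for almost all \(\sigma\), so we may define
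\[f(x)=[\sigma\mapsto f_\sigma(x)]_U,\qquad g(x)=[\sigma\mapsto g_\sigma(x)]_U.\]
An atomic formula involves only finitely many points, so \(f,g:B\to C\) are morphisms by {\L}o\'s's theorem. They agree on \(e[A]\) but not at \(b\). This contradicts that \(e\) is an epimorphism.

For each \(b\in B\), choose a small \(B_b\) that determines \(b\), and consider the isomorphism type of \((B_b,b,\langle e(a):a\in A\rangle)\). There are at most \(2^{<\chi}\) such types. Suppose \(b\) and \(b'\) have the same type, as witnessed by \(\pi:B_b\to B_{b'}\). Then \(\pi\) and the inclusion of \(B_b\) are morphisms from \(B_b\) to \(B\) that agree on \(e[A]\). Hence \(b'=\pi(b)=b\). It follows that \(|B|\leq2^{<\chi}\).
\end{proof}

\subsection{Level-by-level equivalence}
\begin{thm}\label{Local}
For any infinite cardinal \(\delta\), the following are equivalent:
\begin{enumerate}
\item[(1)] There is a \(\delta^+\)-strongly compact cardinal.
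\item[(2)] The models of any sentence of \(\mathcal L_{\delta^+,\delta^+}\) in a vocabulary of size at most \(\delta\) form a co-wellpowered category, both under homomorphisms and under embeddings.
\item[(3)] Every universal class in a vocabulary of size at most \(\delta\) is co-wellpowered.
\item[(4)] \(\K_\delta\) is co-wellpowered.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose \(\kappa\) is \(\delta^+\)-strongly compact. In the situation of (2) or (3), Proposition \ref{Bound} applies to any epimorphism \(A\to B\) with \(\chi=((|A|+\kappa)^\delta)^+\). For (2) this uses the two facts stated after Theorem \ref{Representation}, and for (3) it uses Lemma \ref{Universal}. The resulting bound on \(|B|\) depends only on \(A\). So (1) implies (2) and (3). Each of (2) and (3) implies (4) by Lemma \ref{KUniversal}.

Now assume (4). Up to isomorphism, \(\K_\delta\) has only a set of objects of size \(\delta\). So there is one cardinal that bounds the sizes of the targets of all epimorphisms out of these objects. By Corollary \ref{BigEpi}, this cardinal bounds the suprema of all \(\delta\)-towers. If arbitrarily large regular cardinals failed to be \(\delta^+\)-uniform, there would be \(\delta\)-towers with arbitrarily large suprema. Hence every sufficiently large regular cardinal is \(\delta^+\)-uniform, and (1) follows from Theorem \ref{Ketonen}.
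\end{proof}

\begin{proof}[Proof of Theorem \ref{Global}]
Clearly (1) implies (2). If (2) holds, then every \(\K_\delta\) is co-wellpowered by Lemmas \ref{Universal} and \ref{KUniversal}, so (3) holds by Theorem \ref{Local} and Lemma \ref{ProperClass}. Finally, (3) implies (1) by Lemma \ref{ProperClass}, Theorem \ref{Local} and Theorem \ref{Representation}.
\end{proof}

The new lower bound is far beyond measurable cardinals in consistency strength, even for a single category.

\begin{cor}
If \(\K_\omega\) is co-wellpowered, then the Axiom of Determinacy holds in \(L(\mathbb R)\).
\end{cor}
\begin{proof}
By Theorems \ref{Local} and \ref{Ketonen}, there is a singular strong limit cardinal \(\mu\) such that \(\mu^+\) carries a countably complete uniform ultrafilter. Let \(j:V\to M\) be its ultrapower. If \(S\subseteq\mu^+\) is a stationary set of ordinals of cofinality \(\omega\), then by Lemma \ref{OmegaClub}, \(j(S)\) reflects in \(M\) at \(\sup j[\mu^+]<j(\mu^+)\). So every such \(S\) reflects, and therefore \(\square_\mu\) fails. Steel \cite{Steel} proved that the failure of \(\square_\mu\) at a singular strong limit cardinal implies determinacy in \(L(\mathbb R)\).
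\end{proof}

\subsection{The size of quotients}
The proof also locates the compact cardinal.

\begin{defn}
Let \(q(\delta)\) be the supremum of \(|B|\) over all epimorphisms \(A\to B\) with \(|A|\leq\delta\), in all universal classes with vocabularies of size at most \(\delta\). If these sizes are unbounded, let \(q(\delta)=\infty\).
\end{defn}

\begin{thm}\label{Size}
Suppose \(\kappa\) is the least \(\delta^+\)-strongly compact cardinal. Then \(q(\delta)\leq2^{<\kappa}\). If \(\kappa\) is a strong limit cardinal, then \(q(\delta)=\kappa\).
\end{thm}
\begin{proof}
If \(|A|\leq\delta\) and \(|\sigma|<\kappa\), then \(e[A]\cup\sigma\) generates a substructure of size less than \(\kappa\). So the upper bound is Proposition \ref{Bound} with \(\chi=\kappa\).

Suppose \(\kappa\) is a strong limit cardinal, so that \(2^{<\kappa}=\kappa\). By Theorem \ref{Ketonen} and the minimality of \(\kappa\), the regular cardinals that are not \(\delta^+\)-uniform are unbounded in \(\kappa\). There are therefore \(\delta\)-towers beginning arbitrarily high below \(\kappa\). By Corollary \ref{BigEpi}, \(q(\delta)\geq\kappa\).
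\end{proof}

Goldberg \cite[Section 4.3]{Goldberg} showed that under UA, the least \(\omega_1\)-strongly compact cardinal is supercompact. Together with Theorems \ref{Local} and \ref{Size}, this gives:

\begin{cor}[UA]
\(\K_\omega\) is co-wellpowered if and only if there is a supercompact cardinal. In this case \(q(\omega)\) is the least supercompact cardinal.\qed
\end{cor}

\begin{qst}
What is \(q(\delta)\) when the least \(\delta^+\)-strongly compact cardinal is not a strong limit?
\end{qst}

\section{Co-wellpoweredness without strong compactness}
We now prove Theorem \ref{NoCompact}. The plan is to destroy the measurability of each supercompact cardinal in a way that is undone in the ultrapower by a smaller measure. The use of a small ultrapower for this purpose appears in \cite{BM1} and \cite{YY}.

A forcing is {\it \(\kappa\)-directed closed} if its directed subsets of size less than \(\kappa\) have lower bounds. A cardinal \(\kappa\) is {\it indestructibly supercompact} if it is supercompact in every extension by \(\kappa\)-directed closed set forcing.

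\subsection{A single cardinal}
Suppose \(\nu<\kappa\), where \(\nu\) is measurable and \(\kappa\) is inaccessible. Let \(\A\) be the set of functions \(p:\nu\times\lh(p)\to2\) with \(\lh(p)<\kappa\), ordered by reverse inclusion. This forcing is \(\kappa\)-directed closed and has size \(\kappa\). For \(i<\nu\), let \(p^i\) be the restriction of \(p\) to \([i,\nu)\times\lh(p)\).

\begin{defn}
The forcing \(\Sb=\Sb(\nu,\kappa)\) has the same conditions as \(\A\), preordered by setting \(q\leq^*p\) if \(q^i\supseteq p^i\) for some \(i<\nu\).
\end{defn}

Changing boundedly many rows of a condition produces an equivalent condition of \(\Sb\). In particular, if \(q\leq^*p\), then \(q\) is equivalent to some \(q'\supseteq p\). So the identity is a projection from \(\A\) to \(\Sb\). It follows that \(\Sb\) adds no sequences of ordinals of length less than \(\kappa\). Since \(|\Sb|=\kappa\), it preserves cofinalities.

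The forcing \(\Sb\) is also \(\nu\)-directed closed. Given a directed set of fewer than \(\nu\) conditions, there is a single \(i<\nu\) such that their restrictions \(p^i\) are pairwise compatible. Their union, extended by zeros on the first \(i\) rows, is a lower bound.

\begin{lma}\label{Kill}
If \(G\subseteq\Sb\) is generic, then \(\kappa\) is not \(\nu^+\)-uniform in \(V[G]\).
\end{lma}
\begin{proof}
Suppose \(U\in V[G]\) is a \(\nu^+\)-complete uniform ultrafilter on \(\kappa\). For \(\beta<\kappa\), choose \(p_\beta\in G\) with \(\lh(p_\beta)\geq\beta\). Define \(b:\nu\times\kappa\to2\) by letting \(b(i,\xi)\) be the value of \(p_\beta(i,\xi)\) for \(U\)-almost all \(\beta\). If \(p\in G\), then for each \(\beta\geq\lh(p)\) there is some \(i<\nu\) with \(p^i\subseteq p_\beta\). By \(\nu^+\)-completeness, one \(i\) works for almost all \(\beta\). Thus
\begin{equation}\label{Thread}
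\text{for every }p\in G\text{ there is some }i<\nu\text{ such that }p^i\subseteq b.
\end{equation}

Let \(q_0\) force that \(\dot b:\nu\times\kappa\to2\) satisfies (\ref{Thread}). In \(V\), we build a \(\subseteq\)-increasing sequence \(\langle q_i:i\leq\nu\rangle\), taking unions at limits. Given \(q_i\), let \(\xi_i=\lh(q_i)\). Choose \(r\leq^*q_i\) with \(\lh(r)>\xi_i\) that decides \(\dot b(i,\xi_i)\). By changing boundedly many rows of \(r\), obtain an equivalent condition \(q_{i+1}\supseteq q_i\) whose value at \((i,\xi_i)\) differs from the decided one. Then \(q_\nu\) forces that it disagrees with \(\dot b\) in every row. This contradicts (\ref{Thread}).
\end{proof}

\begin{lma}\label{Keep}
Suppose \(\kappa\) is indestructibly supercompact and \(G\subseteq\Sb\) is generic. Then in \(V[G]\), every regular \(\lambda\geq\kappa\) is \(\nu\)-uniform.
\end{lma}
\begin{proof}
Let \(j:V\to M\) be the ultrapower by a normal ultrafilter on \(\nu\). In \(M\), let \(\A^*=\{q^\nu:q\in j(\A)\}\), ordered by reverse inclusion. Thus \(\A^*\) consists of the rows from \(\nu\) on of the conditions in \(j(\A)\). In \(M\) it is \(j(\kappa)\)-directed closed and has size \(j(\kappa)\).

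If \(q\leq^*p\) in \(\Sb\), then \(j(q)^\nu\supseteq j(p)^\nu\), since \(j\) fixes the witnessing index. So the conditions \(j(p)^\nu\) for \(p\in G\) generate a filter \(H\) on \(\A^*\).

We claim that \(H\) is \(M\)-generic. Let \(E\in M\) be dense and open in \(\A^*\). Write \(E=j(F)(\nu)\), where for each \(i<\nu\), \(F(i)\) is dense and open in \(\{p^i:p\in\A\}\). Since \(\A\) is \(\kappa\)-closed, the set of \(p\) such that \(p^i\in F(i)\) for all \(i<\nu\) is dense in \(\A\), and hence in \(\Sb\). So \(G\) contains such a \(p\), and \(j(p)^\nu\in E\cap H\).

In \(M\), extending a condition by zeros on the first \(\nu\) rows is a projection from \(\A^*\) to \(j(\Sb)\). So \(H\) induces an \(M\)-generic filter \(G^*\subseteq j(\Sb)\) with \(G^*\in M[H]\). Since \(\nu<j(\nu)\), the condition \(j(p)\) is equivalent in \(j(\Sb)\) to the projection of \(j(p)^\nu\). Hence \(j[G]\subseteq G^*\). In \(V[G]\), we may therefore extend \(j\) to an elementary embedding \(j:V[G]\to M[G^*]\).

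By elementarity, \(j(\kappa)\) is indestructibly supercompact in \(M\), so it is supercompact in \(M[H]\). Suppose \(\lambda\geq\kappa\) is regular. Then \(j(\lambda)\) is regular in \(M[H]\), so \(M[H]\) has a \(j(\kappa)\)-complete uniform ultrafilter \(W\) on \(j(\lambda)\). In \(V[G]\), let
\[U=\{X\subseteq\lambda:j(X)\in W\}.\]
This is a uniform ultrafilter, and it is \(\nu\)-complete because \(j\) has critical point \(\nu\).
\end{proof}

\subsection{Proof of Theorem \ref{NoCompact}}
We use two known results. The first is due to L\'evy and Solovay \cite{LS}: forcing of size less than an inaccessible cardinal \(\nu\) does not change which regular cardinals \(\lambda\geq\nu\) are \(\nu\)-uniform. The second is the following:

\begin{thm}[Apter \cite{Apter}]\label{Apter}
Let \(Z\) be the class of supercompact cardinals. There is a forcing extension in which every element of \(Z\) is indestructibly supercompact, and every strongly compact cardinal is an element of \(Z\) or a measurable limit point of \(Z\).\qed
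\end{thm}

\begin{proof}[Proof of Theorem \ref{NoCompact}]
Start with a proper class of supercompact cardinals. If there is an inaccessible limit of supercompact cardinals, cut the universe at the least one. This does not change which smaller cardinals are supercompact. Now apply Theorem \ref{Apter}. We obtain a model \(V\) with a proper class \(Z\) of indestructibly supercompact cardinals, such that \(Z\) has no inaccessible limit point and contains every strongly compact cardinal.

For \(\kappa\in Z\), let \(\sigma_\kappa=\sup(Z\cap\kappa)\), and let \(\nu_\kappa\) be the least measurable cardinal above \(\sigma_\kappa\). Then \(\sigma_\kappa<\nu_\kappa<\kappa\). Let \(\Pb\) be the product of the forcings \(\Sb_\kappa=\Sb(\nu_\kappa,\kappa)\) for \(\kappa\in Z\), with set-sized supports. For each \(\kappa\in Z\),
\[\Pb\cong\Pb_{<\kappa}\times\Sb_\kappa\times\Pb_{>\kappa}.\]
Here \(|\Pb_{<\kappa}|\leq2^{\sigma_\kappa}<\nu_\kappa\), and \(\Pb_{>\kappa}\) is \(\nu_{\kappa'}\)-directed closed, where \(\kappa'\) is the next element of \(Z\). Let \(G\subseteq\Pb\) be generic. By Easton's analysis of class products \cite[Chapter 15]{Jech}, \(V[G]\) satisfies ZFC and has the same \(V_{\kappa+2}\) as \(V[G_{\leq\kappa}]\) for each \(\kappa\in Z\).

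We first show that each \(\kappa\in Z\) is \(\nu_\kappa\)-strongly compact in \(V[G]\). Suppose \(\lambda\geq\kappa\) is regular in \(V[G]\), and choose \(\theta\in Z\) above \(\lambda\). Write
\[V[G_{\leq\theta}]=V[G_{(\kappa,\theta]}][G_\kappa][G_{<\kappa}].\]
The first of these three extensions is by \(\kappa^+\)-directed closed set forcing. So in it \(\kappa\) is still indestructibly supercompact, \(\nu_\kappa\) is still measurable, and \(\Sb(\nu_\kappa,\kappa)\) is unchanged. By Lemma \ref{Keep}, \(\lambda\) is \(\nu_\kappa\)-uniform in the second extension. By the L\'evy--Solovay theorem it remains so in the third, and hence in \(V[G]\). Now apply Theorem \ref{Ketonen}.

The cardinals \(\nu_\kappa\) are unbounded. So by Lemma \ref{ProperClass} and Theorem \ref{Global}, every accessible category is co-wellpowered in \(V[G]\).

Finally, assume towards a contradiction that \(\eta\) is strongly compact in \(V[G]\). Then \(\eta\) is inaccessible in \(V\), so it is not a limit point of \(Z\). Let \(\kappa\) be the least element of \(Z\) with \(\eta\leq\kappa\). Then \(\sigma_\kappa<\eta\), and so \(|\Pb_{<\kappa}|<\eta\).

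Suppose first that \(\eta>\nu_\kappa\). The cardinal \(\kappa\) is regular in \(V[G]\), so it is \(\eta\)-uniform there, and hence in \(V[G_\kappa][G_{<\kappa}]\). By the L\'evy--Solovay theorem, it is \(\eta\)-uniform in \(V[G_\kappa]\). This contradicts Lemma \ref{Kill}.

Suppose instead that \(\eta\leq\nu_\kappa\). Then \(\eta\notin Z\), so \(\eta\) is not strongly compact in \(V\). By Theorem \ref{Ketonen}, some regular \(\lambda\geq\eta\) is not \(\eta\)-uniform in \(V\). Since \(\kappa\) is strongly compact in \(V\), we have \(\lambda<\kappa\). The forcing \(\Sb_\kappa\) does not change \(V_\kappa\), so \(V[G]\) and \(V[G_{<\kappa}]\) have the same \(V_\kappa\). By the L\'evy--Solovay theorem, \(\lambda\) is a regular cardinal that is not \(\eta\)-uniform in \(V[G]\). This contradicts the strong compactness of \(\eta\).
\end{proof}

The model just constructed has strongly compact cardinals in an inner model, and we do not know whether this can be avoided. By Theorem \ref{Global}, the following is now a question purely about large cardinals:

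\begin{qst}
Is the co-wellpoweredness of all accessible categories equiconsistent with a proper class of strongly compact cardinals?
\end{qst}

\end{document}
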